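\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\BB}{\mathbb B}
\newcommand{\LA}{\mathbb A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\Li}{\mathcal L}
\newcommand{\dR}{\dot\R^{n+1}}
\newcommand{\tp}{{\sf T}}
\newcommand{\jump}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Two-phase Navier-Stokes equations in moving coordinates]
{Moving coordinates for the two-phase Navier-Stokes equations with surface tension and gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
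We give a short proof of the theorem of Pr\"uss and Simonett that the two-phase
Navier-Stokes equations with surface tension and gravity are locally well-posed
for an initial interface of small slope, with solutions that are real analytic for
positive time. We move the coordinates horizontally with a smooth approximation of the
initial velocity. The drift in the kinematic condition then becomes a small
perturbation, and no linear theory for a Stokes problem with drift is needed.
As a by-product, the admissible slope does not depend on the initial velocity.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Two viscous incompressible fluids fill $\R^{n+1}=\{(x,y):x\in\R^n,\ y\in\R\}$, $n\ge1$.
At time $t$ the first occupies the region $\Omega_1(t)$ below the graph $\Gamma(t)$ of
an unknown function $h(t,\cdot)$, and the second the region $\Omega_2(t)$ above it.
We put $\Omega(t)=\Omega_1(t)\cup\Omega_2(t)$ and $\Omega_0=\Omega(0)$.
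Under surface tension and gravity, the velocity $u$, the pressure $q$ (with the
gravitational potential included) and the interface obey
\begin{equation}\label{NS}
\left\{
\begin{aligned}
\rho\big(\partial_tu+(u|\nabla)u\big)-\mu\Delta u+\nabla q&=0&&\text{in }\Omega(t),\\
\dv u&=0&&\text{in }\Omega(t),\\
-\jump{\mu D(u)-qI}\nu&=(\sigma\kappa+\jump{\rho}\gamma_ay)\nu&&\text{on }\Gamma(t),\\
\jump{u}=0,\qquad V&=(u|\nu)&&\text{on }\Gamma(t),\\
u(0)=u_0,\qquad h(0)&=h_0.
\end{aligned}
\right.
\end{equation}
The density $\rho$ and the viscosity $\mu$ equal positive constants $\rho_i,\mu_i$ in
$\Omega_i(t)$. The constant $\sigma>0$ is the surface tension and $\gamma_a$ is the
gravitational acceleration. We write $\nabla u=(\partial_ju_i)_{ij}$ and
$D(u)=\nabla u+(\nabla u)^\tp$, and $\jump{\cdot}$ is the value from above minus the value
from below. Further, $\nu$ is the upward unit normal, $V$ is the normal velocity, and
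$\kappa=\dv\big(\nabla h/\sqrt{1+|\nabla h|^2}\big)$.

Our aim is a short proof of the following form of the main theorem of
Pr\"uss and Simonett \cite{PS11}.

\begin{thm}\label{main}
Let $p>n+3$. There is $\eta>0$, depending only on $n,p,\rho_i,\mu_i,\sigma$,
with the following property. Suppose that
$$(u_0,h_0)\in W^{2-2/p}_p(\Omega_0,\R^{n+1})\times W^{3-2/p}_p(\R^n),
\qquad \|\nabla h_0\|_\infty\le\eta,$$
and, with $\nu_0$ the normal of $\Gamma(0)$, that
\begin{equation}\label{comp}
\dv u_0=0,\qquad \jump{u_0}=0,\qquad
\jump{\mu D(u_0)\nu_0-\mu(\nu_0|D(u_0)\nu_0)\nu_0}=0.
\end{equation}
Then \eqref{NS} has a classical solution $(u,q,h)$ on some interval $(0,t_0)$.
It is unique in the class $\EE(t_0)$ defined in Section~2. The set
$\mathcal M=\bigcup_{0<t<t_0}\{t\}\times\Gamma(t)$ is a real analytic manifold,
and $(u,q)$ is real analytic on $\mathcal O=\bigcup_{0<t<t_0}\{t\}\times\Omega(t)$.
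\end{thm}

\begin{rems}\label{rems}
(a) In \cite[Theorem 1.1]{PS11} one assumes in addition that $\|u_0\|_\infty\le\beta$,
and $\eta$ depends on $\beta$. The data, the uniqueness class and the conclusions are
the same as here.
\smallskip\\
(b) The solution satisfies $h\in C([0,t_0];BU\!C^2)\cap C^1([0,t_0];BU\!C^1)$.
In each phase, $u$ and $\nabla u$ are bounded and uniformly continuous, and for $t>0$
the pressure is continuous up to the interface. The jump $\jump{q}$ is analytic on $\mathcal M$.
Uniqueness of $q$ is understood up to a function of $t$, which will be
chosen so that $q$ is analytic.
\smallskip\\
(c) The sign of $\jump{\rho}$ plays no role. In particular the Rayleigh-Taylor unstable
configuration studied in \cite{PS10b} is included.
\end{rems}

Local solvability of two-phase problems with surface tension was first obtained in
Lagrangian coordinates; see for instance Denisova \cite{De94}.
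Pr\"uss and Simonett \cite{PS10} worked with the height function instead. They proved
maximal $L_p$-regularity for the constant coefficient Stokes problem with a flat
interface, and deduced existence and analyticity for small data and $\gamma_a=0$.

Large velocities cause a new difficulty. If $v$ and $w$ are the horizontal and vertical
parts of $u$, the kinematic condition reads $\partial_th+(v|\nabla h)=w$. The drift term is of
top order, and it does not become small on short time intervals.
In \cite{PS11} a drift $(b(t,x)|\nabla h)$ is therefore built into the linear problem. That
problem is solved by new estimates for the boundary symbol, the $H^\infty$-calculus, a
countable partition of unity, commutator estimates for nonlocal operators, and a homotopy
argument. K\"ohne, Pr\"uss and Wilke \cite{KPW13} rely on this result to treat bounded
geometries. For one fluid, Padula and Solonnikov \cite{PaSo10} and Shibata \cite{Sh20}
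approximate the initial velocity by smoother fields, and they too keep the drift in the linear problem.

We remove the drift instead. Choose $b\in C_c^\infty(\R^n,\R^n)$ uniformly close to the
initial value of $v$ on the interface, and substitute
$$(x,y)\mapsto\big(x+tb(x),\ y+H(t,x)\big),\qquad H(t,x)=h(t,x+tb(x)).$$
In the equation for $H$ the drift velocity is essentially $v-b$, which is small.
The derivatives of $b$ may be large, but they come with a factor $t$.
Hence the whole system is a small perturbation of the constant coefficient problem of
\cite{PS10}. That problem is also the starting point of \cite{PS11}, and its
solvability is the only result on Stokes equations that we quote. We use no result of \cite{PS11}.
The nonlinear estimates are short because, outside the kinematic condition, all top order
terms have the same form, with Lipschitz coefficients.

Coordinates moving with a prescribed velocity are familiar from the arbitrary
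Lagrangian-Eulerian methods of numerical analysis \cite{HAC74}; we have not found them used for
the present purpose. The splitting of the stress condition which keeps the pressure jump out of
the nonlinear boundary terms is taken from \cite{KPW13,PS10b}. Analyticity is obtained, as in
\cite{PS10,PS11}, by the parameter trick of Masuda \cite{Ma80} and Angenent \cite{An90}. We use the
variant with parameter-dependent diffeomorphisms \cite{EPS03,PSS15}, and put the parameters into the same
substitution.

Section~2 derives the equations in moving coordinates and fixes the function spaces.
Section~3 recalls the linear result. Theorem~\ref{main} is proved in Section~4, and the
estimates for the nonlinear terms are proved in the appendix.

\section{The transformed problem}

Let $\xi=(x,y)$, $\dR=\{\xi:y\ne0\}$ and $e=e_{n+1}$, and let $\gamma$ denote the trace on $y=0$.
The interface is flattened by
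$$(\hat u,\hat q)(t,x,y)=(u,q)(t,x,y+h(t,x)).$$
Fix $b\in C_c^\infty(\R^n,\R^n)$. For a parameter $\zeta=(\lambda,\omega,\tau)\in\R\times\R^n\times\R$ let
\begin{equation}\label{Phi}
s(t)=t+\lambda t^2,\qquad
\Phi_\zeta(t,x,y)=\big(s(t),\ x+s(t)b(x)+t^2\omega,\ y+t^2\tau\tanh y\big).
\end{equation}
Only $\zeta=0$ is needed for existence and uniqueness. The new unknowns are
\begin{equation}\label{z}
z=(U,P,H):=(\hat u,\hat q,h)\circ\Phi_\zeta,\qquad U=(v,w)\in\R^n\times\R,
\end{equation}
where $h$ and $H$ are regarded as independent of $y$.
Thus $(U,P)(t,\xi)=(u,q)(s(t),\Psi(t,\xi))$ with
$$\Psi(t,x,y)=\big(x+s(t)b(x)+t^2\omega,\ y+t^2\tau\tanh y+H(t,x)\big).$$
Put
$$M=\nabla\Psi-I=\begin{pmatrix}s\nabla b&0\\(\nabla H)^\tp&t^2\tau\cosh^{-2}y\end{pmatrix},
\qquad A=(I+M)^{-1},\qquad B=\det(I+M)A.$$
Matrices carry the operator norm, and we assume $|M|<1$.
By the chain rule $\nabla u$, $\nabla q$ and $\partial_tu$ turn into
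$\nabla U\,A$, $A^\tp\nabla P$ and $(\partial_tU-\nabla U\,A\,\partial_t\Psi)/s'$.

On $y=0$ the tangent vectors of the interface are $T_j=(I+M)e_j$, $j\le n$. The normal is
$T_{n+1}:=\nu=A^\tp e/|A^\tp e|$, a positive multiple of $(-G^\tp\nabla H,1)$, where
$G=(I+s\nabla b)^{-1}$. If $(g^{ij})$ is the inverse of $((T_i|T_j))_{i,j\le n}$, then
$$V=(\partial_t\Psi|\nu)/s',\qquad \kappa=\sum_{i,j\le n}g^{ij}(\nu|\partial_i\partial_j\Psi),
\qquad \partial_i\partial_j\Psi=(s\,\partial_i\partial_jb,\ \partial_i\partial_jH).$$
Let $E=\jump{\mu\nabla U}A+A^\tp\jump{\mu\nabla U}^\tp$ and $E_0=\jump{\mu D(U)}$.
The stress condition says that
$$(E\nu|T_j)=0\quad(j\le n),\qquad \jump{P}-(E\nu|\nu)=\sigma\kappa+\jump{\rho}\gamma_aH.$$
The condition $\dv u=0$ becomes $\tr(B\nabla U)=0$, and $\tr(B\nabla U)=\dv(BU)$ by Piola's identity
$\sum_j\partial_jB_{ji}=0$. Altogether, \eqref{NS} takes the form
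\begin{equation}\label{T}
Lz=N(z,\zeta),\qquad \jump{U}=0,\qquad (U,H)(0)=(\hat u_0,h_0),
\end{equation}
where $\hat u_0(x,y)=u_0(x,y+h_0(x))$,
\begin{equation}\label{L}
Lz=\big(\rho\partial_tU-\mu\Delta U+\nabla P,\ \ \dv U,\ \
-E_0e+(\jump{P}-\sigma\Delta H)e,\ \ \partial_tH-\gamma w\big),
\end{equation}
and $N=(N_1,N_2,N_3,N_4)$ is given by
\begin{equation}\label{N}
\begin{aligned}
N_1&=\mu\sum_{j,k}(AA^\tp-I)_{jk}\partial_j\partial_kU+(I-A^\tp)\nabla P
+\nabla U\,c+\rho(1-1/s')\partial_tU,\\
N_2&=\dv\big((I-B)U\big)=\tr\big((I-B)\nabla U\big),\\
N_3&=\sum_{j\le n+1}\big[(E\nu|T_j)-(E_0e|e_j)\big]e_j\\
&\qquad+\Big[\sigma\sum_{i,j\le n}(g^{ij}\nu-\delta_{ij}e\,|\,\partial_i\partial_j\Psi)
+\jump{\rho}\gamma_aH\Big]e,\\
N_4&=\big(G[s'(b-\gamma v)+2t\omega]\,\big|\,\nabla H\big)+(s'-1)\gamma w,
\end{aligned}
\end{equation}
with $c=\rho A(\partial_t\Psi/s'-U)+\mu\sum_{i,j}A_{ji}(\partial_jA)e_i$.
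For $\zeta=0$ we have $s'=1$ and $N_4=(G(b-\gamma v)|\nabla H)$. Both factors of this product will be
small in the sup-norm.

\medskip
We turn to the function spaces. Throughout, $p>n+3$ and $J=(0,a)$. The norms
$\|\cdot\|_p$ and $\|\cdot\|_\infty$ are taken over all variables, including time, and we do not
distinguish scalar from vector valued spaces. Let $Y$ be the space of functions $f$ on $\dR$, modulo
a single additive constant, for which the norm $\|\nabla f\|_{L_p(\dR)}+\|\jump{f}\|_{L_p(\R^n)}$ is finite.
By Morrey's inequality $Y$ is a Banach space, and after the normalization $f(0,1)=0$
it embeds into the locally H\"older continuous functions on either closed half-space.
With $r_3=1/2-1/2p$ and $r_4=1-1/2p$ we set
\begin{align*}
\FF_1(a)&=L_p(J\times\R^{n+1}),\\
\FF_2(a)&=H^1_p(J;\dot H^{-1}_p(\R^{n+1}))\cap L_p(J;H^1_p(\dR)),\\
\FF_j(a)&=W^{r_j}_p(J;L_p(\R^n))\cap L_p(J;W^{2r_j}_p(\R^n)),\qquad j=3,4,\\
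\EE_1(a)&=\{U\in H^1_p(J;L_p(\R^{n+1}))\cap L_p(J;H^2_p(\dR)):\jump{U}=0\},\\
\EE_2(a)&=\{P\in L_p(J;Y):\jump{P}\in\FF_3(a)\},\\
\EE_4(a)&=W^{2-1/2p}_p(J;L_p(\R^n))\cap H^1_p(J;W^{2-1/p}_p(\R^n))\cap L_p(J;W^{3-1/p}_p(\R^n)),
\end{align*}
and $\EE=\EE_1\times\EE_2\times\EE_4$, $\FF=\FF_1\times\FF_2\times\FF_3\times\FF_4$.
About $\dot H^{-1}_p$ we only need that $\dv:L_p\to\dot H^{-1}_p$ is bounded.
A solution of \eqref{NS} is \emph{of class $\EE(a)$} if $(\hat u,\hat q,h)\in\EE(a)$. This is the
class used in \cite{PS11}.

The following facts on anisotropic Sobolev spaces are standard; see \cite{DHP07,PS16}.
\begin{itemize}
\item[(F1)] The maps $\gamma:\EE_1\to\FF_4$, $\jump{\mu\partial_j\,\cdot}:\EE_1\to\FF_3$ and
$\nabla:\FF_4\to\FF_3$ are bounded, and $H^1_p(J\times\R^n)\hookrightarrow\FF_3$.
\item[(F2)] The spaces $\EE_1$, $\EE_4$, $\FF_3$, $\FF_4$ embed into the continuous functions on $\bar J$ with
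values in $W^{2-2/p}_p(\dR)$, $W^{3-2/p}_p(\R^n)$, $W^{1-3/p}_p(\R^n)$, $W^{2-3/p}_p(\R^n)$, respectively.
\item[(F3)] $\FF_j=\big(L_p(J\times\R^n),\ H^1_p(J;L_p(\R^n))\cap L_p(J;H^2_p(\R^n))\big)_{r_j,p}$ for $j=3,4$.
\end{itemize}
Elements of $\EE_1$, $\FF_3$, $\FF_4$ are H\"older continuous in time with values in $L_p$.
Interpolating this with (F2) and using $p>n+3$, we find $\theta\in(0,r_3]$ such that
\begin{equation}\label{emb}
\begin{gathered}
\EE_1\hookrightarrow C^\theta(\bar J;H^1_p(\dR)\cap BU\!C^1(\dR)),\\
\FF_4\hookrightarrow C^\theta(\bar J;BU\!C^1(\R^n)),\qquad \FF_3\hookrightarrow C^\theta(\bar J;BU\!C(\R^n)).
\end{gathered}
\end{equation}
A function $H$ lies in $\EE_4$ if and only if $H,\partial_tH,\nabla H\in\FF_4$, and then
$\nabla^2H\in\FF_3$. We norm $\EE_4$ by the sum of these four norms.
By \eqref{emb}, $\nabla H$ is bounded and Lipschitz in $(t,x)$. So $M$ belongs to the Banach algebra
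$$\LA(a)=W^1_\infty(J\times\R^{n+1}).$$
On $\FF_3$ and $\FF_4$ we use the norms
$$\|f\|_{\FF_3}=\|f\|_p+[f]_{r_3}+[f]_x,\qquad
\|f\|_{\FF_4}=\|f\|_p+\|\nabla f\|_p+[f]_{r_4}+[\nabla f]_x,$$
where
$$[f]_r^p=\int_J\!\int_J\frac{\|f(t)-f(t')\|_{L_p}^p}{|t-t'|^{1+rp}}\,dt\,dt',\qquad
[f]_x^p=\int_J\!\int\!\!\int\frac{|f(t,x)-f(t,x')|^p}{|x-x'|^{n+p-1}}\,dx\,dx'\,dt.$$

From now on $a\le1/2$. A left subscript $0$ denotes the closed subspace on which all traces at $t=0$ vanish.
For $\EE(a)$ these are the traces of $U$, $\jump{P}$, $H$, $\partial_tH$, and for $\FF(a)$ those of the last three components.
We give ${}_0\FF_j(a)$, $j=3,4$, the norm
$$\|f\|_{{}_0\FF_j}=\|f\|_{\FF_j}+\|t^{-r_j}f\|_p,$$
and modify the norms of ${}_0\EE_2$ and ${}_0\EE_4$ accordingly. All other norms are unchanged.
For fixed $a$ the new norms are equivalent to the old ones, by Hardy's inequality.

If $f$ is extended by zero to the interval $(a-1,a)$, then $[f]_r^p$ increases by
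$$\frac2{rp}\int_0^a\big(t^{-rp}-(t+1-a)^{-rp}\big)\|f(t)\|_{L_p}^p\,dt,$$
and here $t+1-a\ge2t$. So \emph{the norm of each zero-trace space is equivalent, uniformly in $a$, to the
norm of the zero extension on $(a-1,a)$}. This interval has length one. Hence (F1) and
\eqref{emb} hold on the zero-trace spaces with constants independent of $a$, and in particular
\begin{equation}\label{small}
\begin{gathered}
\|U\|_\infty+\|U\|_p+\|\nabla U\|_p\le Ca^\theta\|U\|_{{}_0\EE_1},\\
\|f\|_\infty+\|\nabla f\|_\infty\le Ca^\theta\|f\|_{{}_0\FF_4},\qquad
\|f\|_p\le a^\theta\|f\|_{{}_0\FF_j}\quad(j=3,4).
\end{gathered}
\end{equation}
All norms on $\EE(a)$, $\FF(a)$ and their zero-trace subspaces are integrals over sets that shrink with $a$.
Therefore
\begin{equation}\label{zero}
\text{the norm of a fixed element of ${}_0\EE$ or ${}_0\FF$ decreases to $0$ as $a\to0$.}
\end{equation}

Finally, let $\cU(a)$ be the open set of all $(z,\zeta)\in\EE(a)\times\R^{n+2}$ with
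$\|M\|_\infty<1/2$ and $|\lambda|<1/2$.

\begin{lem}\label{equiv}
Suppose that $|\lambda|$, $s(a)\|\nabla b\|_\infty$ and $a^2|\tau|$ are less than $1/2$, as is the case
on $\cU(a)$. Then \eqref{z} is a bijection from $\EE(s(a))$ onto $\EE(a)$.
If $(z,\zeta)\in\cU(a)$, then $z$ solves \eqref{T} if and only if $(u,q,h)$ solves \eqref{NS}.
\end{lem}

\begin{proof}
We have $s'>1/2$, and the spatial part of $\Phi_\zeta$ differs from the identity by a contraction.
So $\Phi_\zeta$ is a diffeomorphism of $[0,a]\times\R^{n+1}$ onto $[0,s(a)]\times\R^{n+1}$. It maps time
slices to time slices and preserves the half-spaces, and all derivatives of positive order of
$\Phi_\zeta^{\pm1}$ are bounded. By the chain rule, composition with $\Phi_\zeta^{\pm1}$ preserves $\EE_1$,
the condition $\nabla P\in L_p$, and the two spaces interpolated in (F3).
Hence it preserves $\FF_3$, $\FF_4$ and $\EE_2$.
By (F3), smooth functions with bounded derivatives of all orders $\ge0$ are multipliers of $\FF_4$. So the chain rule
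shows that the condition $H,\partial_tH,\nabla H\in\FF_4$ is preserved too.
The map $\Psi$ is of class $C^1$, and each $\Psi(t,\cdot)$ is a $C^2$-diffeomorphism. The computation leading to
\eqref{T} is therefore valid, and reversible.
\end{proof}

\section{The Linearized Two-Phase Stokes Problem}

The operator $L$ in \eqref{L} has constant coefficients in each half-space, and contains neither $b$ nor gravity.
We quote the following maximal regularity result for it.

\begin{thm}[{\cite[Theorem 5.1]{PS10}}]\label{lin}
Let $0<a<\infty$, $f=(f_1,\dots,f_4)\in\FF(a)$, $U_0\in W^{2-2/p}_p(\dR)$ and $H_0\in W^{3-2/p}_p(\R^n)$. Assume that
$$\jump{U_0}=0,\qquad \dv U_0=f_2(0),\qquad -(\jump{\mu D(U_0)}e\,|\,e_j)=(f_3(0)|e_j)\quad(j\le n).$$
Then there is exactly one $z\in\EE(a)$ with $Lz=f$ and $(U,H)(0)=(U_0,H_0)$, and it depends continuously on the data.
\end{thm}

We write $L^{-1}f$ for the solution with $(U_0,H_0)=(0,0)$.

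\begin{cor}\label{unif}
There is $K=K(n,p,\rho_i,\mu_i,\sigma)$ such that, for all $a\le1/2$, the operator $L^{-1}$ maps
${}_0\FF(a)$ into ${}_0\EE(a)$ with norm at most $K$.
\end{cor}

\begin{proof}
Extend $f\in{}_0\FF(a)$ by zero to $(a-1,a)$, and apply Theorem~\ref{lin} on this interval of length one,
with zero initial values. By uniqueness the solution vanishes on $(a-1,0)$. So it is the zero extension of $L^{-1}f$.
\end{proof}

\section{The nonlinear problem}

Let $\BB(a)$ be the closed unit ball of ${}_0\EE(a)$. All that we need to know about $N$ is contained in the next
proposition, which is proved in the appendix.

\begin{prop}\label{est}
{\rm(a)} The map $N:\cU(a)\to\FF(a)$ is real analytic. For given $b$, the traces of $N_2,N_3,N_4$ at $t=0$
depend only on $(U,H)(0)$.
\smallskip\\
{\rm(b)} There is $C_0=C_0(n,p,\rho_i,\mu_i,\sigma)$ with the following property.
Let $0<\delta\le1/4$, $b\in C_c^\infty(\R^n,\R^n)$ and $z^*\in\EE(a_0)$ satisfy
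$$\|\nabla H^*(0)\|_\infty\le\delta,\qquad \|b-\gamma v^*(0)\|_\infty\le\delta.$$
Then for all sufficiently small $a$ and all $z\in z^*+\BB(a)$ we have $(z,0)\in\cU(a)$ and
$$\|\partial_zN(z,0)\|_{\Li({}_0\EE(a),\,{}_0\FF(a))}\le C_0\delta.$$
\end{prop}

We now fix
$$\delta=\min\{1/4,\ 1/(2KC_0)\},\qquad \eta=\delta/2.$$

\begin{thm}\label{nonlin}
Let $(u_0,h_0)$ be as in Theorem~\ref{main}.
\begin{itemize}
\item[(a)] For some $t_0>0$, problem \eqref{NS} has a solution of class $\EE(t_0)$.
Every solution of class $\EE(t')$, $t'>0$, agrees with it up to time $\min\{t_0,t'\}$.
\item[(b)] The functions $h$ and $\jump{\hat q}$ are real analytic on $(0,t_0)\times\R^n$, and
$\hat u$ is real analytic on $(0,t_0)\times\dR$. Suitably normalized, $\hat q$ is real analytic there too,
and continuous up to $y=0$ from either side.
\end{itemize}
\end{thm}

\begin{proof}
In steps (i) and (ii) we only assume $\|\nabla h_0\|_\infty\le\delta$.
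\smallskip\\
(i) \emph{A reference function.}
Since $h_0\in BU\!C^2$, flattening preserves $L_p$ and $H^2_p$. By interpolation,
$\hat u_0=(v_0,w_0)\in W^{2-2/p}_p(\dR)$. The trace $\gamma v_0$ is continuous and vanishes at infinity, so we
can choose $b\in C_c^\infty(\R^n,\R^n)$ with $\|b-\gamma v_0\|_\infty\le\delta$.

There is $z^\sharp=(U^\sharp,0,H^\sharp)\in\EE(1)$ with initial values $(\hat u_0,h_0)$.
Indeed, $H^\sharp$ is supplied by Theorem~\ref{lin} with $f=0$, $U_0=0$, $H_0=h_0$.
To get $U^\sharp$, write $\hat u_0=U'+U''$, where $U'\in W^{2-2/p}_p(\R^{n+1})$ equals $\hat u_0$ for $y>0$.
Then $U''$ vanishes for $y>0$ and has zero trace from below. Evolve $U'$ by the heat equation in $\R^{n+1}$,
evolve $U''$ by the Dirichlet heat equation in $y<0$, and add.

Choose $a_0\le1/2$ with $(z^\sharp,0)\in\cU(a_0)$, and put $f^\sharp=N(z^\sharp,0)$.
Conditions \eqref{comp} say that $\jump{\hat u_0}=0$ and that, at $t=0$, we have
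$\tr(B\nabla U^\sharp)=0$ and $(E\nu|T_j)=0$ for $j\le n$. By \eqref{N} these are the compatibility conditions
of Theorem~\ref{lin} for the data $(f^\sharp,\hat u_0,h_0)$. Let $z^*\in\EE(a_0)$ be the solution of
$$Lz^*=f^\sharp,\qquad (U^*,H^*)(0)=(\hat u_0,h_0).$$
If $(z,\zeta)\in\cU(a)$ and $z$ has initial values $(\hat u_0,h_0)$, then
$N(z,\zeta)-f^\sharp\in{}_0\FF(a)$ by Proposition~\ref{est}(a). So by Corollary~\ref{unif},
the solutions of \eqref{T} in $\cU(a)$ are exactly the functions $z=z^*+\bar z$ with
\begin{equation}\label{FP}
\bar z\in{}_0\EE(a),\qquad \bar z=\cK(\bar z,\zeta):=L^{-1}\big(N(z^*+\bar z,\zeta)-f^\sharp\big).
\end{equation}
(ii) \emph{Existence and uniqueness for short times.}
For all small $a$, Proposition~\ref{est}(b) and \eqref{zero} give
\begin{equation}\label{half}
\|\partial_{\bar z}\cK(\bar z,0)\|\le KC_0\delta\le\tfrac12\quad\text{on }\BB(a),\qquad
\|\cK(0,0)\|\le K\|N(z^*,0)-f^\sharp\|_{{}_0\FF(a)}\le\tfrac12.
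\end{equation}
Thus $\cK(\cdot,0)$ is a contraction of $\BB(a)$ into itself. By Lemma~\ref{equiv}, its fixed point
gives a solution of \eqref{NS} of class $\EE(a)$. We fix one such $a$.

Let a solution of class $\EE(t')$ be given, and transform it with the same $b$ and $\zeta=0$.
Since $|M|\le1/4$ at $t=0$, the result lies in $\cU(a')$ for small $a'$, so it has the form \eqref{FP}.
By \eqref{zero}, $\bar z\in\BB(a')$ for small $a'$. This ball contains only one fixed point.
So the two solutions agree near $t=0$.
\smallskip\\
(iii) \emph{Uniqueness.}
Now let $\|\nabla h_0\|_\infty\le\eta=\delta/2$, and choose $t_0\in(0,a]$ such that
$\|\nabla h(t)\|_\infty\le\delta$ on $[0,t_0]$. Let $[0,t_1]$ be the largest interval on which a second solution
agrees with ours, and suppose $t_1<\min\{t_0,t'\}$. By (F2) and \eqref{emb}, the common value $(u,h)(t_1)$ has the
regularity required of initial data and satisfies \eqref{comp}. As \eqref{NS} is autonomous, steps (i) and (ii)
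apply at time $t_1$, with a new $b$. The solutions then agree beyond $t_1$, a contradiction. This proves (a).
\smallskip\\
(iv) \emph{Analyticity of $\hat u$, $h$ and $\jump{\hat q}$.}
The map $\cK$ is analytic, and by \eqref{half} the operator $I-\partial_{\bar z}\cK$ is invertible at the fixed point.
The analytic implicit function theorem yields an analytic map
$\zeta\mapsto z^\zeta=(U^\zeta,P^\zeta,H^\zeta)\in\EE(a)$, defined near $\zeta=0$, such that $z^\zeta$ solves \eqref{T}.
By Lemma~\ref{equiv}, each $z^\zeta$ comes from a solution of \eqref{NS} of class $\EE(s(a))$ with data $(u_0,h_0)$.
Fix $t_1\in(0,t_0)$. For small $\zeta$ we have $s(t_1)<t_0$, so part (a) gives
\begin{equation}\label{ident}
z^\zeta=(\hat u,\hat q,h)\circ\Phi_\zeta\qquad\text{for }0<t\le t_1.
\end{equation}
By \eqref{emb}, point evaluations are bounded functionals on $\EE_1$, $\EE_4$ and $\FF_3$.
Hence $\zeta\mapsto\hat u(\Phi_\zeta(t_1,x,y))$ is analytic near $0$ for each $(x,y)$. But
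$$\Phi_\zeta(t_1,x,y)=\Phi_0(t_1,x,y)+t_1^2\big(\lambda,\ \lambda b(x)+\omega,\ \tau\tanh y\big)$$
is an invertible affine function of $\zeta$ if $y\ne0$. So $\hat u$ is analytic near $\Phi_0(t_1,x,y)$,
and every point of $(0,t_0)\times\dR$ is of this form.
The same argument with $y=0$ and $\tau=0$ applies to $h$ and $\jump{\hat q}$.
\smallskip\\
(v) \emph{Analyticity of $\hat q$.}
Take $\zeta=(\lambda,0,0)$. Then $\Phi_\zeta(t,\xi)=\Phi_0(s(t),\xi)$, so \eqref{ident} gives
$P^\zeta(t)=P^0(s(t))$. Consequently
$$\int_0^{t_1+\lambda t_1^2}P^0(t)\,dt=\int_0^{t_1}(1+2\lambda t)P^\zeta(t)\,dt\qquad\text{in }Y.$$
The right-hand side is analytic in $\lambda$. Thus the primitive of $P^0$ is an analytic map $(0,t_0)\to Y$, and so
is $P^0$ after a change on a null set of times. Normalize the pressure by $P^0(t,0,1)=0$.
Then $\hat q$ is continuous up to $y=0$ from either side. Moreover, with $\xi_\pm(t)=(tb(0),\pm1)$, the functions
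$\hat q(t,\xi_\pm(t))=P^0(t,0,\pm1)$ are analytic in $t$.
In each half-space, the momentum equation expresses $\nabla\hat q$ as a polynomial in $\hat u$ and the derivatives of $\hat u$ and $h$.
So $\nabla\hat q$ is analytic by (iv). For $\pm y>0$ we have
$$\hat q(t,\xi)=\hat q(t,\xi_\pm(t))
+\int_0^1\big(\nabla\hat q(t,r\xi+(1-r)\xi_\pm(t))\,\big|\,\xi-\xi_\pm(t)\big)\,dr,$$
and therefore $\hat q$ is analytic.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.}
Take the solution given by Theorem~\ref{nonlin}. The set $\mathcal M$ is the graph of the analytic function $h$, and
$(u,q)(t,x,y)=(\hat u,\hat q)(t,x,y-h(t,x))$ is analytic on $\mathcal O$.
The properties in Remark~\ref{rems}(b) follow from \eqref{emb} and Theorem~\ref{nonlin}(b).
Every term in \eqref{NS} is thus continuous for $0<t<t_0$, so the equations hold pointwise.
\hfill$\square$

\section{Appendix}

We begin with the product rules. Functions in $\LA(a)$ act on $J\times\R^n$ through their restriction to $y=0$.

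\begin{lem}\label{prod}
The following estimates hold with constants independent of $a\le1/2$.
\begin{itemize}
\item[(a)] Let $X$ be $H^1_p(J;L_p(\R^{n+1}))$, $L_p(J;H^1_p(\dR))$ or $\FF_3$, and let $m\in\LA$. Then
$$\|mf\|_X\le\|m\|_\infty\|f\|_X+C\|m\|_\LA\|f\|_p,$$
and likewise with ${}_0X$ in place of $X$. If $m(0)=0$, then $\|mf\|_{{}_0X}\le C\|m\|_\LA\|f\|_X$.
\item[(b)] $\|mf\|_{\FF_4}\le C\|m\|_{BC^2(\bar J\times\R^n)}\|f\|_{\FF_4}$.
\item[(c)] $\|gf\|_{\FF_4}\le\|g\|_\infty\|f\|_{\FF_4}+C\|g\|_{\FF_4}(\|f\|_\infty+\|\nabla f\|_\infty)$.
In particular, $\FF_4$ is an algebra. For $f\in{}_0\FF_4$,
$$\|gf\|_{{}_0\FF_4}\le\big(\|g\|_\infty+Ca^\theta\|g\|_{\FF_4}\big)\|f\|_{{}_0\FF_4}.$$
\end{itemize}
\end{lem}

\begin{proof}
Let $[\,\cdot\,]$ be one of $[\,\cdot\,]_{r_3}$, $[\,\cdot\,]_{r_4}$, $[\,\cdot\,]_x$. Let $\ell$ be the sum of
$\|m\|_\infty$ and the Lipschitz constant of $m$ in the corresponding variable. Splitting the differences of a product gives
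\begin{equation}\label{leib}
[mf]\le\|m\|_\infty[f]+[m]\,\|f\|_\infty,\qquad [mf]\le\|m\|_\infty[f]+C\ell\,\|f\|_p.
\end{equation}
The second inequality uses that $\min\{1,|k|\}^p|k|^{-d-rp}$ is integrable over $\R^d$ for $0<r<1$.
For the same reason, $[f]_x\le C(\|f\|_p+\|\nabla f\|_p)$.

The first estimate in (a) is Leibniz' rule, or the second inequality in \eqref{leib}. So is (b), once we write
$\nabla(mf)=m\nabla f+f\nabla m$. For (c), apply the first inequality in \eqref{leib} to $[gf]_{r_4}$ and
$[g\nabla f]_x$, and the second, with $m=f$, to $[f\nabla g]_x$.
The additional term in the zero-trace norms satisfies $\|t^{-r}mf\|_p\le\|m\|_\infty\|t^{-r}f\|_p$. If $m(0)=0$, then
$|m|\le t\|m\|_\LA$, so this term is also at most $\|m\|_\LA\|f\|_p$. Together with \eqref{small}, this gives the remaining estimates.
\end{proof}

\noindent{\bf Proof of Proposition~\ref{est}.}
By \eqref{N}, $N$ consists of $N_4$, the terms $\nabla U\,c$, $\rho(1-1/s')\partial_tU$ and $\jump{\rho}\gamma_aH$,
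and finitely many \emph{principal terms} $\alpha(M)f$. Here $\alpha$ is an analytic function on $\{|M|<1\}$
which does not depend on $b$ and satisfies $\alpha(0)=0$. The factor $f$, and the space $X$ in which the product has
to be estimated, are as follows.
$$
\begin{array}{c|c|c}
&f&X\\ \hline
N_1&\mu\partial_j\partial_kU,\ \ \partial_jP&\FF_1\\
N_2\text{ in divergence form}&U&H^1_p(J;L_p(\R^{n+1}))\\
N_2\text{ in trace form}&\partial_jU&L_p(J;H^1_p(\dR))\\
N_3&\jump{\mu\partial_jU},\ \ \sigma\partial_i\partial_j\Psi\ \ (i,j\le n\text{ in the latter})&\FF_3
\end{array}
$$
The two lines for $N_2$ control the two parts of the $\FF_2$-norm. Indeed, $(I-B)U$ has no jump at $y=0$,
so its divergence on $\R^{n+1}$ has no singular part.
\smallskip\\
(a) The maps $(z,\zeta)\mapsto M\in\LA$ and $(z,\zeta)\mapsto f\in X$ are continuous and affine.
Each $\alpha$ is formed from the entries of $M$ by sums, products, and reciprocals and square roots of quantities that are bounded below by a positive constant
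when $|M|\le1/2$. By the geometric and binomial series in the algebra $\LA$, the map $M\mapsto\alpha(M)\in\LA$ is analytic.
Multiplication $\LA\times X\to X$ is bounded, so the principal terms are analytic.
In the same way $c$ and $1/s'$ are analytic with values in $L_\infty$, and $G$ with values in $BC^2(\bar J\times\R^n)$.
With Lemma~\ref{prod}(b),(c) this covers the other terms.

At $t=0$ we have $s=0$, $s'=1$, $G=I$ and $M=e(\nabla H(0),0)^\tp$. The pressure and $\partial_tH$ do not occur in
$N_2,N_3,N_4$. This gives the claim about traces.
\smallskip\\
(b) Let $\zeta=0$ and $z\in z^*+\BB(a)$, and let $\bar z\in\BB(a)$ be the direction of differentiation.
A bar denotes the derivative of a quantity in this direction; for example $\bar M=e(\nabla\bar H,0)^\tp$.
Constants $C_0$ depend only on $n,p,\rho_i,\mu_i,\sigma$. Constants $C$ may also depend on $b$, $z^*$ and $\gamma_a$,
but not on $a$, $z$ or $\bar z$.

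Applying \eqref{small} to $\bar U$, $\partial_t\bar H$ and $\nabla\bar H$, we get
\begin{equation}\label{bar}
\|\bar U\|_\infty+\|\bar U\|_p+\|\nabla\bar U\|_p+\|\partial_t\bar H\|_\infty+\|\bar M\|_\LA\le Ca^\theta.
\end{equation}
The same bound holds for the increment $z-z^*$. Since $z^*$ is fixed, it follows that
$$\|z\|_{\EE(a)}+\|U\|_\infty+\|\partial_tH\|_\infty+\|M\|_\LA\le C,$$
and that $\|M\|_\infty$ and $\|b-\gamma v\|_\infty$ are at most $\delta+Ca^\theta$. For small $a$ we therefore have
\begin{equation}\label{sup}
\|M\|_\infty\le3\delta/2<1/2,\qquad \|b-\gamma v\|_\infty\le3\delta/2.
\end{equation}
In particular $(z,0)\in\cU(a)$.
\smallskip\\
(i) The derivative of a principal term is $\alpha(M)\bar f+(\alpha'(M)\bar M)f$.
From $\alpha(0)=0$, \eqref{bar}, \eqref{sup} and the chain rule we obtain
$$\|\alpha(M)\|_\infty\le C_0\delta,\qquad\|\alpha(M)\|_\LA\le C,\qquad\|\alpha'(M)\bar M\|_\LA\le Ca^\theta.$$
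Moreover $\bar M(0)=0$, $\|f\|_X\le C$ and $\|\bar f\|_{{}_0X}\le C_0$.
In the last three lines of the table we also have $\|\bar f\|_p\le Ca^\theta$, by \eqref{small}.
So Lemma~\ref{prod}(a), or H\"older's inequality if $X=\FF_1$, gives
$$\|\alpha(M)\bar f+(\alpha'(M)\bar M)f\|_{{}_0X}\le C_0\delta+Ca^\theta.$$
(ii) The term $\rho(1-1/s')\partial_tU$ vanishes for $\zeta=0$.
The vector $c$ is a polynomial in $A$, $\nabla A$, $U$, $b$ and $\partial_tH$. Hence $\|c\|_\infty\le C$ and
$\|\bar c\|_\infty\le Ca^\theta$, and
$$\|\nabla\bar U\,c+\nabla U\,\bar c\|_p\le Ca^\theta.$$
For the gravity term, (F1) and \eqref{small} give
$$\|\bar H\|_{{}_0\FF_3}\le C\big(\|\bar H\|_p+\|\partial_t\bar H\|_p+\|\nabla\bar H\|_p\big)\le Ca^\theta.$$
(iii) The derivative of $N_4$ is
$$\big(G(b-\gamma v)\,\big|\,\nabla\bar H\big)-\big(G^\tp\nabla H\,\big|\,\gamma\bar v\big).$$
Since $|G|\le2$, both coefficients $G(b-\gamma v)$ and $G^\tp\nabla H$ have sup-norm at most $3\delta$, by \eqref{sup}.
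By Lemma~\ref{prod}(b) their $\FF_4$-norms are at most $C$. The factors $\nabla\bar H$ and $\gamma\bar v$ have
${}_0\FF_4$-norm at most $C_0$. So Lemma~\ref{prod}(c) bounds this derivative by $C_0\delta+Ca^\theta$ in ${}_0\FF_4$.
\smallskip

Adding the estimates in (i)--(iii), and taking $a$ so small that $Ca^\theta\le\delta$, proves (b).
\hfill$\square$

\end{document}
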